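\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defe}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand\R{\mathbb R}
\newcommand\LL{\mathbb L}
\newcommand\cF{\mathcal F}
\newcommand\E{\mathrm E}
\newcommand\Prob{\mathrm P}
\newcommand\un{\mathbf 1}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\tr{tr}

\title{Weak solutions of forward-backward stochastic differential equations with continuous coefficients: a sharp criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the nonlinearities in $z$, of linear growth, for which a coupled forward-backward stochastic differential equation with bounded continuous data always has a weak solution. Solutions may contain a martingale orthogonal to the Brownian motion. If the backward component has dimension at least two, the only such nonlinearities are the affine ones. If it is scalar, they are exactly those which satisfy a weighted Zygmund condition. In particular, scalar equations whose generator is Lipschitz in $z$ are weakly solvable on any time interval, without ellipticity or monotonicity. Existence is proved by constructing a Young measure solution and correcting its drift by a change of probability which preserves the Brownian motion. Weak solutions can fail to exist for uniformly elliptic systems with uniformly continuous path dependent coefficients, and also for degenerate Markovian systems with smooth coefficients.
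\end{abstract}

\section{Introduction}

\paragraph{Aim of the paper}
By Skorokhod's theorem, a stochastic differential equation with bounded continuous coefficients has a weak solution. We find out how much of this theorem survives for the forward-backward equation (FBSDE)
\begin{equation}\label{eq:fb}
\left\{
\begin{aligned}
X_t&=x_0+\int_0^t b(s,X,Y_s)\,ds+\int_0^t\sigma(s,X,Y_s)\,dW_s,\\
Y_t&=g(X)+\int_t^T f(s,X,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s-(L_T-L_t).
\end{aligned}\right.
\end{equation}
Here $Y$ is $\R^d$-valued, the coefficients may depend on the past of $X$, and $L$ is a martingale orthogonal to the Brownian motion $W$. The stochastic basis is part of the unknown. All coefficients are continuous, $b,\sigma,g$ are bounded, and $f$ has linear growth in $z$.

We prove that \eqref{eq:fb} has a weak solution in each of the following cases:
\begin{itemize}
\item[(A)] $f$ is affine in $z$;
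\item[(Z)] $d=1$ and, for some constant $C$ and all $t,x,y,z,u$,
\[
|f(t,x,y,z+u)+f(t,x,y,z-u)-2f(t,x,y,z)|\le C\,|u|\,(1+|z|).
\]
\end{itemize}
We then show that neither condition can be weakened. For \emph{every} continuous function $\varphi(z)$ of linear growth which satisfies neither (A) nor (Z), we construct a system with generator $h(t,x,y)+\kappa(t)\varphi(z)$ which has no solution on any stochastic basis.

\paragraph{Historical comments}
The classical existence theorems for coupled equations require a short time interval \cite{Ant}, monotonicity \cite{HP}, or a nondegenerate Markovian forward equation \cite{MPY,Del}. Weak solutions were introduced by Antonelli and Ma \cite{AM} for FBSDEs, and by Buckdahn, Engelbert and R\u{a}\c{s}canu \cite{BER} for backward equations whose generator depends on the path of $Y$. In these two works the generator does not depend on $z$.

The difficulty with $z$ is that approximating sequences $(Z^n)$ converge only weakly. Ma, Zhang and Zheng \cite[Theorem 3.1]{MZZ} obtain a weak solution for bounded, uniformly continuous, path dependent coefficients, by assuming that there are approximations for which $(Z^n)$ satisfies a strong compactness condition. They verify this assumption for a class of uniformly elliptic Markovian equations; see also \cite{DG,MZ,WZ} for the Markovian theory. Bouchemella and Raynaud de Fitte \cite{BR}, whose paper is our starting point, do without strong compactness. They treat an uncoupled backward equation whose generator is affine in $z$, and the lack of compactness appears in the limit as the martingale $L$. We use their notion of solution, and our case (A) is the coupled counterpart of their theorem, for bounded terminal values.

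These works leave open whether the restrictions on $z$ belong to the problem or only to the proofs. Our results answer this question for coupled equations. The affine hypothesis of \cite{BR} is necessary as soon as $d\ge2$. For $d=1$ it can be replaced by the much weaker condition (Z); to our knowledge, existence in this generality is new even for generators which are smooth and Lipschitz in $z$. Finally, the hypotheses (H1)--(H3) of \cite{MZZ}, namely boundedness, uniform continuity and uniform ellipticity, do not by themselves give a solution to the forward-backward martingale problem, even when $Y$ is scalar. Our counterexamples rely on the feedback from $Y$ to $X$, and make no assertion about uncoupled equations, such as the scalar ones solved in \cite{LSM}.

Several tools are borrowed. Solving a fixed point problem on a finite probability space and passing to a weak limit is the method of Carmona, Delarue and Lacker \cite{CDL} for mean field games. The continuous martingale attached to a Young measure is familiar from relaxed control \cite{EM}. The scalar comparison argument in Lemma \ref{lem:miss} follows Jia \cite{Jia}. Time intervals accumulating at the origin are used in Godunov's counterexample to Peano's theorem \cite{God}, and in Tsirelson's example, adapted to backward equations in \cite{BE}. The latter excludes strong solutions but has weak ones.

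\paragraph{Organization of the paper}
Section \ref{sec:setting} contains the definitions and the statement of the criterion. The existence theorem is proved in Section \ref{sec:exist} and its converse in Section \ref{sec:non}. Section \ref{sec:smooth} gives a Markovian system with smooth coefficients and no weak solution.

\section{General setting, weak solutions}\label{sec:setting}

\paragraph{Notations and hypotheses}
Fix $T>0$. The processes $W,X,Y,Z$ take their values in $\R^m$, $\R^k$, $\R^d$ and $\LL=\R^{d\times m}$. Spaces of continuous paths carry the uniform norm. We write $\E_t$ for conditional expectation given $\cF_t$, and $\pi$ for the projection of a Euclidean space onto its closed unit ball. A function of $(t,x,\dots)$, where $x$ is a path, is \emph{nonanticipative} if it depends on $x$ only through its restriction to $[0,t]$. Our hypotheses are:
\begin{itemize}
\item[$(H_1)$] $b(t,x,y)$, $\sigma(t,x,y)$, $f(t,x,y,z)$ and $g(x)$, where $x\in C([0,T];\R^k)$, are continuous, and $b,\sigma,f$ are nonanticipative.
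\item[$(H_2)$] $|b|+|\sigma|+|g|\le C_0$ and $|f(t,x,y,z)|\le C_0(1+|z|)$.
\end{itemize}

\begin{defe}
A \emph{weak solution} to \eqref{eq:fb} consists of a stochastic basis satisfying the usual conditions, a Brownian motion $W$ for its filtration, and adapted processes $(X,Y,Z,L)$ which satisfy \eqref{eq:fb}. We require that $X$ be continuous, $Y$ c\`adl\`ag, $Z$ predictable with $\E\int_0^T|Z|^2dt<\infty$, and $L$ a square integrable c\`adl\`ag martingale with $L_0=0$ and $[L,W]=0$.
\end{defe}

Weak solutions of a backward equation on a subinterval are defined in the same way.

\begin{defe}
Let $\varphi:\LL\to\R^d$ be continuous with linear growth. We call $\varphi$ \emph{admissible} if \eqref{eq:fb} has a weak solution whenever $(H_1)$ and $(H_2)$ hold and
\begin{equation}\label{eq:form}
f(t,x,y,z)=h(t,x,y)+\kappa(t)\varphi(z),
\end{equation}
with $h$ bounded and continuous and $\kappa:[0,T]\to[0,1]$ continuous. The dimension $k$ is arbitrary.
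\end{defe}

\begin{theo}\label{th:main}
Let $\varphi:\LL\to\R^d$ be continuous with linear growth.
\begin{enumerate}
\item If $d\ge2$, then $\varphi$ is admissible if and only if it is affine.
\item If $d=1$, then $\varphi$ is admissible if and only if
\begin{equation}\label{eq:zyg}
\sup_{z,\;u\ne0}\frac{|\varphi(z+u)+\varphi(z-u)-2\varphi(z)|}{|u|\,(1+|z|)}<\infty .
\end{equation}
\end{enumerate}
\end{theo}

This follows from Theorems \ref{th:exist} and \ref{th:non} below.

\begin{rem}
Condition \eqref{eq:zyg} is a weighted form of the condition studied by Zygmund \cite{Zyg}. It cannot be expressed by a modulus of continuity. For $d=m=1$, after a smooth cutoff at infinity, $z\log|z|$ is admissible and $|z|\log|z|$ is not.
\end{rem}

\paragraph{An a priori estimate}
\begin{lem}\label{lem:energy}
Let $dV=-F\,dt+dM$ on $[s,s']\subset[0,T]$, where $V$ is adapted, $|V_{s'}|\le r$, and $M$ is a square integrable martingale. Assume that $|F|\le C_0(1+q)$ and $q^2dt\le d\tr\langle M\rangle$ for some process $q\ge0$. Then, for every stopping time $S$ with values in $[s,s']$,
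\[
|V_S|^2+\E_S\int_S^{s'}q^2dt\le C\,(r^2+s'-s),
\]
where $C$ depends only on $C_0$ and $T$. If $V$ is bounded and $M$ is only assumed to be a local martingale, then $M-M_s$ is square integrable.
\end{lem}

\begin{proof}
We have $2|V||F|\le 3C_0^2|V|^2+1+q^2/2$. The first assertion follows from It\^o's formula for $e^{3C_0^2t}|V_t|^2$. In the second case $M$ has bounded jumps. It\^o's formula for $|V|^2$, at a localizing time $S$, gives
$\E\tr\langle M-M_s\rangle_S\le C'+\frac12\E\tr\langle M-M_s\rangle_S$, with $C'$ independent of $S$.
\end{proof}

\section{Construction of a weak solution}\label{sec:exist}

\begin{theo}\label{th:exist}
Assume $(H_1)$, $(H_2)$, and one of the conditions {\rm(A)} and {\rm(Z)}. Then \eqref{eq:fb} has a weak solution.
\end{theo}

Conditions (A) and (Z) are used only in Subsection \ref{sub:proof}.

\subsection{An approximating sequence}

Let $\Delta=T/n$ and $t_i=i\Delta$. Let $\varepsilon_1,\dots,\varepsilon_n$ be independent and uniform on $\{\pm\sqrt\Delta\}^m$. In this subsection $\E_i$ denotes conditional expectation given $\varepsilon_1,\dots,\varepsilon_i$. Consider the system
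\begin{equation}\label{eq:scheme}
\begin{gathered}
X_0=x_0,\qquad X_{t_{i+1}}=X_{t_i}+\Delta\,b(t_i,X,Y_i)+\sigma(t_i,X,Y_i)\varepsilon_{i+1},\\
Y_n=g(X),\qquad Z_i=\Delta^{-1}\E_i(Y_{i+1}\varepsilon_{i+1}^\top),\qquad
Y_i=\E_iY_{i+1}+\Delta f(t_i,X,Y_i,Z_i),
\end{gathered}
\end{equation}
where $X$ is interpolated linearly. Put $v_i=\E_i|Y_{i+1}-\E_iY_{i+1}|^2$. By Bessel's inequality, $\Delta|Z_i|^2\le v_i$.

\begin{lem}\label{lem:scheme}
For large $n$, \eqref{eq:scheme} has an adapted solution such that $|Y_i|\le C$ and $\E\sum_iv_i\le C$, with $C$ independent of $n$.
\end{lem}

\begin{proof}
Replace $Y_i$ in the arguments of $b,\sigma,f$ by a given adapted sequence $(y_i)$. The system is then solved explicitly, first for $X$ and then for $(Y,Z)$, and the map $y\mapsto Y$ is continuous. For small $\Delta$, $(H_2)$ gives
\[
|Y_i|^2\le(1+C\Delta)|\E_iY_{i+1}|^2+C\Delta+\tfrac12\Delta|Z_i|^2 .
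\]
Since $|\E_iY_{i+1}|^2=\E_i|Y_{i+1}|^2-v_i$, we get
\[
|Y_i|^2+\tfrac12v_i\le(1+C\Delta)\E_i|Y_{i+1}|^2+C\Delta .
\]
This gives both bounds, independently of $y$. The adapted sequences form a finite-dimensional space, so Brouwer's theorem applies.
\end{proof}

\subsection{Compactness results}

Let $\underline t$ be the last grid point not exceeding $t$. Denote by $X^n$ the forward component of the solution, and by $Y^n,Z^n$ the step processes equal to $Y_i,Z_i$ on $[t_i,t_{i+1})$. For a function $\Psi(t,x,y,z)$, write $\Psi^n_t=\Psi(\underline t,X^n,Y^n_t,Z^n_t)$.

Let $\mathcal D$ be the countable family consisting of the identity matrix of $\R^m$, of $\sigma$, and of the truncations $\pi_j(z)=j\pi(z/j)$, $j\ge1$. For $\Psi\in\mathcal D$, let $N^{n,\Psi}$ be the linear interpolation of the martingale with increments $\Psi^n_{t_i}\varepsilon_{i+1}$.

Finally, let $\nu^n=dt\,\delta_{Z^n_t}(dz)$. It takes its values in the space $\mathcal Y$ of measures on $[0,T]\times\LL$ with first marginal $dt$ and finite first moment. This space is Polish for the Wasserstein distance of order one.

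\begin{lem}
The sequence $\bigl(X^n,Y^n,\nu^n,(N^{n,\Psi})_{\Psi\in\mathcal D}\bigr)$ is tight, where $Y^n$ is regarded as an element of $L^2([0,T];\R^d)$.
\end{lem}

\begin{proof}
For $X^n$ and $N^{n,\Psi}$, the fourth moment of an increment over $[s,t]$ is $O((t-s)^2)$, uniformly in $n$. Sets of measures with bounded second moment are relatively compact in $\mathcal Y$, and $\E\int|Z^n|^2dt\le C$. This gives the tightness of $(\nu^n)$.

Let $\mu_n$ be the measure with mass $2\E(v_i+T\Delta|f^n_{t_i}|^2)$ at $t_{i+1}$. Its total mass is bounded, and $\E|Y^n_t-Y^n_s|^2\le\mu_n((s,t])$. By Fubini's theorem,
\[
\E\int_0^T\!\!\int_0^T\frac{|Y^n_t-Y^n_s|^2}{|t-s|^{3/2}}\,ds\,dt\le C .
\]
We conclude by the compact embedding of $H^{1/4}(0,T)$ in $L^2(0,T)$.
\end{proof}

By Skorokhod's representation theorem, we may assume that a subsequence converges almost surely to some $(X,Y,\nu,(N^\Psi))$. The limit $Y$ is bounded, and $\nu=dt\,\nu_t(dz)$ satisfies $\E\int|z|^2d\nu<\infty$. Set
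\[
\overline\Psi_t=\int\Psi(t,X,Y_t,z)\,\nu_t(dz).
\]

\begin{lem}\label{lem:conv}
If $\Psi$ is continuous and $|\Psi|\le C(1+|z|)$, then $\int_0^t\Psi^n_sds\to\int_0^t\overline\Psi_sds$ almost surely and in $L^1$, for each $t$.
\end{lem}

\begin{proof}
Fix a sample point at which convergence holds. Convergence in $\mathcal Y$ makes $|z|$ uniformly integrable for $(\nu^n)$, so we may assume that $\Psi$ vanishes for large $|z|$. Then $\Psi$ is uniformly continuous on the relevant compact set of arguments. As $Y^n\to Y$ in measure, we may replace $(\underline s,X^n,Y^n_s)$ by $(s,X,Y_s)$. We may next replace $Y$ by a continuous function close to it in $L^2$, with an error which is small uniformly in $n$. The assertion then follows from the weak convergence of $\nu^n$. The integrals are bounded in $L^2(\Prob)$, so they also converge in $L^1$.
\end{proof}

\subsection{Identification of the limit process}

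Let $(\cF_t)$ be the usual augmentation of the filtration generated by the restrictions of $(X,Y,\nu,(N^\Psi))$ to $[0,t]$. We choose a predictable version of $(\nu_t)$ and put
\[
Z_t=\int z\,\nu_t(dz),\qquad \Sigma_t=\int(z-Z_t)(z-Z_t)^\top\nu_t(dz).
\]

\begin{prop}\label{prop:relaxed}
The process $W=N^{\rm Id}$ is an $(\cF_t)$-Brownian motion. The process $Y$ has a c\`adl\`ag representative for which the forward equation in \eqref{eq:fb} holds and
\begin{equation}\label{eq:relaxed}
Y_t=g(X)+\int_t^T\overline f_s\,ds-\int_t^TZ_s\,dW_s-(L_T-L_t),
\end{equation}
where $L$ is a square integrable martingale orthogonal to $W$. Moreover, there is a continuous square integrable martingale $N$, orthogonal to $W$, such that
\begin{equation}\label{eq:N}
\langle N\rangle_t=\langle L,N\rangle_t=\int_0^t\Sigma_s\,ds .
\end{equation}
\end{prop}

\begin{proof}
Put $A_t=\int_0^t\overline f_sds$ and $\Xi=g(X)+A_T$, and define $A^n,\Xi^n$ similarly from $f^n$ and $X^n$. The variables $\Xi^n$ are bounded in $L^2$ and converge to $\Xi$. At grid times, $Y^n+A^n$ is the martingale closed by $\Xi^n$. Its discrete bracket with $N^{n,\Psi}$ is $\int Z^n(\Psi^n)^\top dt$. The discrete bracket of $N^{n,\Psi}$ and $N^{n,\Phi}$ is $\int\Psi^n(\Phi^n)^\top dt$.

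Let $r<s<t$. We test these identities, between the grid points $\underline s$ and $\underline t$, against a bounded continuous function of the restrictions to $[0,r]$. Lemma \ref{lem:conv} and the $L^4$ bounds on $N^{n,\Psi}$ allow us to pass to the limit. Using continuity in $s$ to pass to the right continuous filtration, we find that the $N^\Psi$ are continuous $(\cF_t)$-martingales, and that
\begin{gather}
\langle N^\Psi,N^\Phi\rangle_t=\int_0^t\overline{\Psi\Phi^\top}\,du,\qquad
\E_s\bigl(\Xi\,(N^\Psi_t-N^\Psi_s)^\top\bigr)=\E_s\int_s^t\overline{z\Psi^\top}\,du,\label{eq:br}\\
\E_s\int_s^t(Y_u+A_u-\Xi)\,du=0.\label{eq:idY}
\end{gather}
By \eqref{eq:br}, $W$ is a Brownian motion and $N^\sigma-\int\sigma\,dW$ has zero bracket. Since $X=x_0+\int b\,dt+N^\sigma$, the forward equation holds.

Let $M$ be the c\`adl\`ag martingale $\E_t\Xi$. By \eqref{eq:idY}, the process $\int_0^\cdot(Y+A-M)\,du$ is a continuous martingale of finite variation, so it vanishes. We take $M-A$ as the representative of $Y$; then $Y_T=g(X)$. By \eqref{eq:br}, $\langle M,N^\Psi\rangle=\int\overline{z\Psi^\top}dt$. In particular $L=M-M_0-\int Z\,dW$ is orthogonal to $W$, and \eqref{eq:relaxed} holds.

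Again by \eqref{eq:br}, the martingales $N^{\pi_j}$ converge in $L^2$ to a continuous martingale $N^\infty$, with
\[
\langle N^\infty\rangle=\langle M,N^\infty\rangle=\int\overline{zz^\top}\,dt,\qquad \langle N^\infty,W\rangle=\int Z\,dt .
\]
Thus $N=N^\infty-\int Z\,dW$ has the required properties.
\end{proof}

\subsection{Proof of the existence theorem}\label{sub:proof}

It remains to replace $\overline f_t$ by $f(t,X,Y_t,Z_t)$. Condition (Z) bounds the difference by the standard deviation of $\nu_t$.

\begin{lem}\label{lem:jensen}
Let $\psi:\R^m\to\R$ be continuous, with $|\psi(z)|\le K(1+|z|)$ and
$|\psi(z+u)+\psi(z-u)-2\psi(z)|\le K|u|(1+|z|)$. Let $\mu$ be a probability measure with mean $\bar z$, and let $v^2=\int|z-\bar z|^2d\mu<\infty$. Then
\[
\Bigl|\int\psi\,d\mu-\psi(\bar z)\Bigr|\le CK\,v\,(1+|\bar z|),
\]
where $C$ depends only on $m$.
\end{lem}

\begin{proof}
For $v=0$ there is nothing to prove, and for $v\ge1$ the growth condition suffices. Let $0<v<1$. Put $\psi_v(z)=\int\psi(z+vu)\rho(u)\,du$, where $\rho$ is a smooth even probability density supported in the unit ball. Both $\rho$ and $D^2\rho$ are even, and $D^2\rho$ has integral zero. Hence $\psi_v-\psi$ and $v^2D^2\psi_v$ are integrals of second differences of $\psi$, and
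\[
|\psi_v(z)-\psi(z)|+v^2|D^2\psi_v(z)|\le CKv(1+|z|).
\]
The growth condition also gives $|\psi_v(z)|+v|D\psi_v(z)|\le CK(1+|z|)$. Using the first estimate when $|z-\bar z|\le1$ and the second otherwise, we get
\[
|\psi_v(z)-\psi_v(\bar z)-D\psi_v(\bar z)(z-\bar z)|\le CK(1+|\bar z|)\,|z-\bar z|^2/v .
\]
Integrate with respect to $\mu$, and replace $\psi_v$ by $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exist}]
Under (A), we have $\overline f_t=f(t,X,Y_t,Z_t)$, and Proposition \ref{prop:relaxed} gives a weak solution.

Assume (Z), so that $\Sigma$ is scalar. By Lemma \ref{lem:jensen}, the process $\delta_t=\overline f_t-f(t,X,Y_t,Z_t)$ satisfies
\[
\delta_t^2\le C\,\Sigma_t\,(1+|Z_t|^2).
\]
By \eqref{eq:N}, $L-N$ is orthogonal to $N$, so $d\langle L\rangle\ge\Sigma\,dt$. Lemma \ref{lem:energy} therefore applies to \eqref{eq:relaxed} with $q^2=|Z|^2+\Sigma$. It shows that $\E_S\int_S^T|Z|^2dt$ is bounded uniformly over stopping times $S$. Consequently
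\[
\Gamma_t=\int_0^t\frac{\delta_s}{\Sigma_s}\un_{\{\Sigma_s>0\}}\,dN_s
\]
is a continuous BMO martingale. The stochastic exponential of such a martingale is a uniformly integrable martingale \cite[Theorem 2.3]{Kaz}. Thus $d\mathrm Q=\mathcal E(\Gamma)_T\,d\Prob$ defines a probability equivalent to $\Prob$.

We have $[\Gamma,W]=0$ and $[\Gamma,L]=\int\delta\,dt$. By Girsanov's theorem, $W$ is still a Brownian motion under $\mathrm Q$, and $L'=L-\int\delta\,dt$ is a local martingale with $[L',W]=0$. The forward equation is unchanged, and \eqref{eq:relaxed} becomes
\[
Y_t=g(X)+\int_t^Tf(s,X,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s-(L'_T-L'_t).
\]
Since $Y$ is bounded, the last assertion of Lemma \ref{lem:energy} gives the square integrability of $Z$ and $L'$ under $\mathrm Q$.
\end{proof}

\section{Construction of equations without weak solution}\label{sec:non}

In this section $X=(W,X')$, where $X'$ is $\R^d$-valued, starts at $0$, and satisfies one of the equations
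\begin{align}
dX'_t&=\pi(Y_t)\,dt,\label{eq:F1}\\
dX'_t&=\operatorname{diag}\bigl(2+\pi^1(Y_t),\dots,2+\pi^d(Y_t)\bigr)\,dW'_t.\label{eq:F2}
\end{align}
In the second case the driving Brownian motion is $(W,W')$, of dimension $m+d$, and the forward equation is uniformly elliptic. The generator will not depend on the integrand of $W'$ in the backward equation. We therefore include that integral in $L$, which remains orthogonal to $W$. Paths of $X$ are written $x=(w,x')$.

\begin{theo}\label{th:non}
Let $\varphi:\LL\to\R^d$ be continuous with linear growth. Assume that $d\ge2$ and $\varphi$ is not affine, or that $d=1$ and \eqref{eq:zyg} fails. For each of the forward equations \eqref{eq:F1} and \eqref{eq:F2}, there is a generator of the form \eqref{eq:form}, satisfying $(H_1)$ and $(H_2)$, such that the system with $g=0$ has no weak solution.

If $d=m=1$ and $\varphi(z)=|z|^\alpha\wedge1$ with $0<\alpha<1$, the generator can be chosen bounded and uniformly continuous in all its variables.
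\end{theo}

With \eqref{eq:F2}, the last assertion gives coefficients which satisfy (H1)--(H3) of \cite{MZZ}. As $f$ and $g$ are bounded, a solution of the martingale problem of \cite[Definition 2.3]{MZZ} would have a bounded backward martingale part, and would be a weak solution in our sense. That problem therefore has no solution.

Here is the plan of the proof. We use blocks of time which accumulate at $0$. In each block there is a compact set of paths which rapidly oscillating solutions approach, but which every weak solution misses with a definite probability. The generator measures how far the earlier blocks were from their compact sets. If this error is positive, it forces the error after the present block to be at most half as large, with high probability. The errors then have to be positive, and to be halved infinitely often before any positive time. This is impossible.

\subsection{Choice of the oscillations}

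\begin{lem}\label{lem:alg}
Let $d\ge2$, and let $\varphi$ be continuous, of linear growth, and not affine. There are $\bar z,u\in\LL$ and a unit vector $e\in\R^d$ such that
\[
e^\top u=0,\qquad e\cdot\bigl(\varphi(\bar z+u)+\varphi(\bar z-u)-2\varphi(\bar z)\bigr)>0 .
\]
\end{lem}

\begin{proof}
Otherwise, this scalar product vanishes whenever $e^\top u=0$. The same is true for any mollification $\psi$ of $\varphi$. Fix a column of $z$, and let $\partial_i$ be the derivative with respect to its $i$th entry. For $i\ne j$ we obtain
\[
\partial_j^2\psi^i=0,\qquad(\partial_i\pm\partial_j)^2(\psi^i\mp\psi^j)=0 .
\]
Adding the last two identities gives $\partial_i^2\psi^i=2\partial_i\partial_j\psi^j$. Hence $\partial_i^3\psi^i=2\partial_j\partial_i^2\psi^j=0$. Thus $\psi$ has degree at most two in each entry of $z$, and is a polynomial. Having linear growth, it is affine. So is $\varphi$, a contradiction.
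\end{proof}

We use coordinates in a suitable orthonormal basis of $\R^d$, and write $u^1$ for the first row of $u$. To $\bar z,u\in\LL$, $\tau>0$ and $n\ge1$ we associate
\[
\delta=\tfrac12\bigl(\varphi(\bar z+u)+\varphi(\bar z-u)\bigr)-\varphi(\bar z)\in\R^d,\qquad a=\delta^1\tau/n .
\]

\begin{lem}\label{lem:param}
Under the hypotheses of Theorem \ref{th:non}, we can choose the basis, and for each $n$ a triple $(\bar z,u,\tau)$, so that $\delta^1>0$ and
\begin{equation}\label{eq:param}
|u^1|\sqrt\tau\le a/n,\qquad n(1+|\bar z|)\sqrt\tau+a\le4^{-n}.
\end{equation}
If $d\ge2$, then $\bar z$ and $u$ can be taken independent of $n$.
\end{lem}

\begin{proof}
If $d\ge2$, take the vector $e$ of Lemma \ref{lem:alg} as first basis vector. Then $u^1=0$, and any small $\tau$ will do.

If $d=1$, the ratio $q=|u|(1+|\bar z|)/|\delta|$ can be made arbitrarily small. After choosing the orientation of $\R$, this can be done with $\delta>0$. Linear growth forces $|u|\le1$ when $q$ is small. Put $\sqrt\tau=n^2|u|/\delta$. Then $a=n|u|\sqrt\tau$, and the left side of the second inequality is at most $2n^3q$.
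\end{proof}

\subsection{Selection of a solution by a small perturbation}

\begin{lem}\label{lem:select}
Let $I=[s,\bar s]$, and let $F(t,w,y,z)$ be continuous and nonanticipative, depending on $w$ only through its increments after $s$, with $|F|\le C_0(1+|z|)$. Let $(\widehat Y,\widehat Z)$ be a bounded solution on $I$ of
\[
d\widehat Y=-F(t,W,\widehat Y,\widehat Z)\,dt+\widehat Z\,dW,\qquad\widehat Y_{\bar s}=0,
\]
adapted to the increments of $W$ after $s$. Assume that for every $\epsilon>0$ there is a constant $C_\epsilon$ such that, for all $y,z$,
\begin{equation}\label{eq:almostlip}
|F(t,W,y,z)-F(t,W,\widehat Y_t,\widehat Z_t)|\le\epsilon+C_\epsilon\bigl(|y-\widehat Y_t|+|z-\widehat Z_t|\bigr).
\end{equation}
Then, for all $\epsilon,\eta\in(0,1)$, there is a uniformly continuous nonanticipative function $p(t,w,y)$, bounded by $\epsilon$ and vanishing for $t\notin(s,\bar s)$, with the following property. Every weak solution on $I$ with generator $F+p$ and terminal value $0$ satisfies $\E\int_I|Y-\widehat Y|^2dt\le\eta$.
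\end{lem}

\begin{proof}
Take
\[
p(t,w,y)=-\epsilon\,\alpha(t)\,\pi\Bigl(\frac{y-\gamma(t,w)}{r}\Bigr).
\]
Here $r>0$, the function $\alpha$ is continuous with values in $[0,1]$ and support in $(s,\bar s)$, and $\gamma$ is a bounded, uniformly continuous, nonanticipative function of time and of the increments of $w$ after $s$.

By Lemma \ref{lem:energy}, $D=Y-\widehat Y$ is bounded by a constant $R$ independent of these choices. Since $v\cdot\pi(v/r)\ge|v|-r$, we have
\[
D_t\cdot p(t,W,Y_t)\le-\epsilon|D_t|+\epsilon\,\ell_t,\qquad
\ell_t=r+2|\gamma(t,W)-\widehat Y_t|+R\,(1-\alpha(t)).
\]
In It\^o's formula for $|D|^2$, the term $-\epsilon|D_t|$ cancels the contribution of the constant $\epsilon$ in \eqref{eq:almostlip}. Thus
\[
\E|D_t|^2\le(2C_\epsilon+C_\epsilon^2)\int_t^{\bar s}\E|D_v|^2dv+2\epsilon\,\E\int_I\ell_v\,dv .
\]
Processes of the form $\gamma(\cdot,W)$ are dense, in $L^1(dt\otimes d\Prob)$, among the processes predictable for the increments of $W$. So we can make $\E\int_I\ell\,dv$ as small as we wish, and this quantity does not depend on the stochastic basis. Gronwall's lemma concludes the proof.
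\end{proof}

\subsection{Construction of one block}

From now on $t_n=2^{-n}T$. We work on the block $[t_n,t_{n-1}]$, for large $n$, with the parameters of Lemma \ref{lem:param}. Constants denoted by $C$ do not depend on $n$.

Divide the block into four consecutive intervals $I_0,I_1,I_2,I_3$. The interval $I_1=[s,s']$ has length $\tau$, and the other three have equal lengths. Put $I=I_1\cup I_2\cup I_3$. Let $\beta_j$ be a continuous probability density on $\R$ which vanishes outside $I_j$, with $\beta_j\le2/|I_j|$. Set
\[
\kappa=\frac\tau n\,\beta_1,\qquad\rho=n\sqrt\tau,\qquad c=(2a,\rho,\dots,\rho)\in\R^d .
\]
In particular $0\le\kappa\le2/n$.

\paragraph{The generator}
For a path $w$ and $t\in I_1$, define
\begin{gather*}
w^*_t=\sup_{s\le v\le t}|w_v-w_s|,\qquad\zeta_t=\bigl(1\wedge(2-w^*_t/\rho)^+\bigr)\,\bar z,\\
J_t(w)=\int_s^t\zeta_v\,dw_v-\int_s^t\kappa(v)\varphi(\zeta_v)\,dv .
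\end{gather*}
The function $\zeta$ is a monotone multiple of $\bar z$, so the first integral can be defined by integration by parts. It is bounded by $4\rho|\bar z|$. Thus $|J|\le C4^{-n}$. By Helly's convergence theorem for Stieltjes integrals, $J_{s'}$ is a continuous function of $w$.

With $r=3^{-n}$, define $H$ coordinatewise by
\begin{align*}
H^i(t,w,y)={}&-2r\,\beta_0(t)\sgn(y^i)\sqrt{1\wedge(|y^i|/r)}
+\beta_2(t)\bigl(J^i_{s'}(w)-c^i\bigr)\\
&+4c^i\beta_3(t)\sqrt{1\wedge\bigl((y^i)^+/(2c^i)\bigr)} .
\end{align*}
This function is continuous and nonanticipative, and $|H|\le C(2/3)^n$. Put $F=H+\kappa\varphi$.

\begin{lem}\label{lem:reset}
Consider a weak solution which vanishes at $t_{n-1}$, with generator $F+p$, where $|p|\le4^{-n}$ and $p=0$ on $I_0$. For large $n$, we have $|Y|\le r$ on $I$. If the solution is defined on the whole block, then $Y_{t_n}=0$.
\end{lem}

\begin{proof}
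Taking conditional expectations gives $|Y|\le C4^{-n}$ on $I_2\cup I_3$. Lemma \ref{lem:energy} extends this bound to $I_1$. On $I_0$, the function $\bar y_t=r\bigl(\int_{t_n}^t\beta_0\bigr)^2$ solves $\dot{\bar y}=-H^i$ and equals $r$ at time $s$. There $H^i$ is nonincreasing in $y^i$. Hence $(Y^i-\bar y)^+$ is a submartingale which vanishes at $s$, and $Y^i_{t_n}\le0$. The reverse inequality follows by symmetry.
\end{proof}

\paragraph{A set of paths that weak solutions miss}
For an adapted c\`adl\`ag process $Y$, let $O(Y)=(X_t-X_s)_{t\in I_1}$, where $X$ is driven by $Y$ through \eqref{eq:F1} or \eqref{eq:F2}.

On the event where $|Y|\le1$ on $I_1$, the values $Y_t$, $s\le t<s'$, and $Y_{s'-}$ are almost surely given by fixed Borel functions of $O(Y)$. For \eqref{eq:F1}, these are one-sided derivatives of $X'$. For \eqref{eq:F2}, they are obtained from the one-sided derivatives of the dyadic quadratic variations of $X'$, which converge almost surely because the diffusion coefficient is bounded. We denote these Borel functions by $y_t$ and $y_{s'-}$.

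Let $\mathcal A$ be the Borel set of paths on $I_1$ such that:
\begin{itemize}
\item[(i)] $w^*_{s'}\le\rho$;
\item[(ii)] for each dyadic point $t<s'$ of $I_1$, the covariation sums of $y$ and $w$ over $[s,t]$, along the dyadic partitions of $I_1$, converge to $(t-s)\bar z$;
\item[(iii)] $y^1_{s'-}-y^1_s-J^1_{s'}(w)\le-a/2$.
\end{itemize}

\begin{lem}\label{lem:miss}
Every weak solution on $I$ with generator $F$ and terminal value $0$ satisfies
$\Prob\{O(Y)\notin\mathcal A\}\ge 1/(Cn)$.
\end{lem}

\begin{proof}
On $I_1$, the process $V=Y-J(W)$ satisfies
\[
dV=-\kappa\bigl(\varphi(Z)-\varphi(\zeta)\bigr)dt+(Z-\zeta)\,dW+dL .
\]
The form of $H$ on $I_2\cup I_3$ gives $|V^i_{s'}|\le3c^i$. We claim that
\begin{equation}\label{eq:range}
|V^1|\le C_1na\quad\text{on }I_1,
\end{equation}
with $C_1$ independent of $n$.

Suppose $d=1$, and let $\epsilon>0$. Since $\zeta$ is bounded and $\varphi$ is continuous with linear growth, we can write $\kappa(\varphi(Z)-\varphi(\zeta))=(Z-\zeta)\theta+\ell$, where $\theta$ is bounded and predictable and $|\ell|\le\epsilon$. Under the probability with density $\mathcal E(\int\theta\cdot dW)$, the process $V+\int\ell\,dt$ is a bounded martingale. Letting $\epsilon\to0$ gives $|V|\le6a$.

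Suppose $d\ge2$. Then $\bar z$ and $\delta$ do not depend on $n$, and $|\varphi(Z)-\varphi(\zeta)|\le C(1+|Z-\zeta|)$. By Lemma \ref{lem:energy}, $\E_t\int_t^{s'}|Z-\zeta|^2dv\le Cn^2\tau$. Therefore
\[
|V^1_t|\le6a+\frac Cn\,\E_t\int_t^{s'}(1+|Z-\zeta|)\,dv\le C\tau=\frac{C}{\delta^1}\,na .
\]
This proves \eqref{eq:range}.

Let $S=s'\wedge\inf\{t:\int_s^t|Z-\zeta|\,dv>0\}$. Then $U_t=V^1_{t\wedge S}-V^1_s$ is a martingale bounded by $2C_1na$. The sums in (ii) converge in probability to $\int_s^tZ\,dv$. So, almost surely on $\{O(Y)\in\mathcal A\}$, we have $Z=\bar z=\zeta$ a.e.\ on $I_1$. On this event $S=s'$ and, by (iii), $U_{s'-}\le-a/2$. Hence
\[
0=\E U_{s'-}\le-\frac a2\,\Prob\{O(Y)\in\mathcal A\}+2C_1na\,\Prob\{O(Y)\notin\mathcal A\},
\]
which proves the lemma.
\end{proof}

\paragraph{Solutions that approach this set}
\begin{lem}\label{lem:approach}
For large $n$, there is a nonempty compact set $\mathcal K\subset\mathcal A$ with the following property. For each $j\ge1$, there is a uniformly continuous nonanticipative function $p_j(t,w,y)$, bounded by $4^{-n}/j$ and vanishing outside the interior of $I$, such that every weak solution on $I$ with generator $F+p_j$ and terminal value $0$ satisfies
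\[
\Prob\Bigl\{\dist(O(Y),\mathcal K)>\frac1{4(j+1)}\Bigr\}\le\frac C{n^2}.
\]
The constant $C$ is independent of $j$ and $n$.
\end{lem}

\begin{proof}
Let $e_l$ be equal to $1$ and $-1$ alternately on the $2^l$ equal subintervals of $I_1$. For $t\in I_1$, put
\begin{align*}
V^{(l)}_t&=\int_s^te_l\,u\,dW-\int_s^t\kappa\bigl(\varphi(\bar z+e_lu)-\varphi(\bar z)\bigr)dv,\\
Y^{(l)}_t&=\bar z\,(W_t-W_s)-\varphi(\bar z)\int_s^t\kappa\,dv+V^{(l)}_t .
\end{align*}
As $l\to\infty$, the Gaussian process $(W,\int_s^\cdot e_l\,dW)$ converges in law to $(W,B)$, where $B$ is an independent Brownian motion started from $0$ at time $s$. Hence $(W,V^{(l)},Y^{(l)})$ converges in law to $(W,\widetilde V,\widetilde Y)$, where
\[
\widetilde V_t=uB_t-\delta\int_s^t\kappa\,dv
\]
and $\widetilde Y$ is obtained from $\widetilde V$ by the formula above. The paths $O(Y^{(l)})$ converge jointly to $O(\widetilde Y)$. For \eqref{eq:F2}, this is seen by realizing the convergence almost surely and using a single independent $W'$.

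Consider the event
\[
W^*_{s'}<\rho,\qquad\sup_{I_1}|u^1B|<a/2,\qquad\sup_{I_1}|\widetilde V^i|<\rho\quad(2\le i\le d).
\]
By Doob's inequality and Lemma \ref{lem:param}, it has probability at least $1-C/n^2$. On this event $\sup|\widetilde V^i|<c^i$ for all $i$, $|\widetilde Y|\le1$, and $\widetilde V^1_{s'}<-a/2$. The covariation condition (ii) holds almost surely for $(\widetilde Y,W)$, by L\'evy's theorem on dyadic quadratic variation. Thus $O(\widetilde Y)\in\mathcal A$ almost surely on this event. By inner regularity, there is a compact $\mathcal K\subset\mathcal A$ with $\Prob\{O(\widetilde Y)\in\mathcal K\}\ge1-C/n^2$.

We now turn $Y^{(l)}$ into a solution on $I$. Let $S_l$ be the first time at which $W^*=\rho$ or $|V^{(l),i}|=c^i$ for some $i$, with $S_l=s'$ if there is none. On $I_1$, put
\[
\widehat Y_t=J_t(W)+V^{(l)}_{t\wedge S_l},\qquad\widehat Z_t=\zeta_t+e_l(t)\,u\,\un_{\{t\le S_l\}} .
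\]
Then $d\widehat Y=-\kappa\varphi(\widehat Z)\,dt+\widehat Z\,dW$. Also $\widehat Y^i_{s'}=J^i_{s'}(W)-c^i+2c^i\vartheta^i$, where $\vartheta^i\in[0,1]$ is known at time $s'$. On $I_2\cup I_3$, put $\widehat Z=0$ and
\[
\widehat Y^i_t=\bigl(J^i_{s'}(W)-c^i\bigr)\int_t^{t_{n-1}}\beta_2\,dv
+2c^i\Bigl[\Bigl(\sqrt{\vartheta^i}-\int_{s'}^t\beta_3\,dv\Bigr)^+\Bigr]^2 .
\]
Differentiation shows that $(\widehat Y,\widehat Z)$ is a bounded solution on $I$ with generator $F$ and terminal value $0$. It satisfies \eqref{eq:almostlip}, because $H$ is bounded and uniformly continuous in $y$, and $\varphi$ is continuous with linear growth.

Fix $j$. The conditions
\[
W^*_{s'}<\rho,\qquad\sup_{I_1}|V^{(l),i}|<c^i\ \ (1\le i\le d),\qquad\dist(O(Y^{(l)}),\mathcal K)<\frac1{8(j+1)}
\]
are open. By convergence in law, they hold with probability at least $1-C/n^2$ for some large $l$. When they hold, $O(\widehat Y)=O(Y^{(l)})$. Apply Lemma \ref{lem:select} to this $\widehat Y$, with $\epsilon=4^{-n}/j$. Since
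\[
\E\sup_{I_1}|O(Y)-O(\widehat Y)|^2\le(T+4)\,\E\int_{I_1}|Y-\widehat Y|^2dt,
\]
a sufficiently small $\eta$ gives the result.
\end{proof}

\subsection{Proof of the nonexistence theorem}

We now attach the index $n$ to the objects of the $n$th block. Fix $n_0\ge2$ such that the preceding lemmas hold for $n\ge n_0$. Let $O_n(x)$ be the path of increments of $x$ on the interval $I_1$ of the $n$th block. Define
\[
D_n(x)=\tfrac12\wedge\dist(O_n(x),\mathcal K_n),\qquad
\lambda_n(x)=\sum_{i\ge n}4^{n-i}D_i(x).
\]
The function $\lambda_n$ is Lipschitz, takes its values in $[0,1]$, and depends only on the path up to time $t_{n-1}$. It satisfies
\begin{equation}\label{eq:rec}
\lambda_n=D_n+\tfrac14\lambda_{n+1}.
\end{equation}

Let $G_n(w)$ be the normal distribution function evaluated at the normalized increment of $w^1$ over the interval $I_0$ of the $n$th block. Thus $G_n(W)$ is uniform on $[0,1]$ and independent of $\cF_{t_n}$. Let $\psi_n:\R\to[0,1]$ be Lipschitz, zero outside $(0,1)$, and equal to $1$ on an interval of length $1-n^{-2}$. On the $n$th block, set $\kappa=\kappa_n$ and
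\begin{equation}\label{eq:h}
h(t,x,y)=H_n(t,w,y)+\sum_{j\ge1}\psi_n\Bigl(\frac1{\lambda_{n+1}(x)}+G_n(w)-j\Bigr)\,p_{n,j}(t,w,y),
\end{equation}
the sum being $0$ when $\lambda_{n+1}(x)=0$. Set $h=0$ and $\kappa=0$ at $t=0$ and for $t\ge t_{n_0-1}$.

The $j$th term of the series vanishes when $\lambda_{n+1}\le1/(j+1)$, and is uniformly continuous. At most one term is nonzero at any point, and $|p_{n,j}|\le4^{-n}/j$. So the series converges uniformly. Both $h$ and $\kappa$ vanish at the ends of each block, and their suprema on the $n$th block tend to $0$. Hence $f=h+\kappa\varphi$ satisfies $(H_1)$ and $(H_2)$. For $\varphi(z)=|z|^\alpha\wedge1$ we may take $\bar z=0$ in Lemma \ref{lem:param}. Then $J=0$, and $f$ is bounded and uniformly continuous.

Suppose that a weak solution exists, and write $\lambda_n=\lambda_n(X)$. We have $Y_{t_{n_0-1}}=0$. By Lemma \ref{lem:reset} and induction, $Y_{t_n}=0$ for all $n\ge n_0$. We may therefore apply Lemmas \ref{lem:miss} and \ref{lem:approach} in each block, after conditioning on any event of positive probability which is known at the beginning of $I_1$ and on which the generator has the required form.

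On $\{\lambda_{n+1}=0\}$, the generator in the $n$th block is $F_n$. By Lemma \ref{lem:miss} and \eqref{eq:rec},
\[
\Prob\{\lambda_n=0\}\le\Bigl(1-\frac1{Cn}\Bigr)\Prob\{\lambda_{n+1}=0\}.
\]
Since $\sum1/n=\infty$, iteration gives
\begin{equation}\label{eq:pos}
\lambda_n>0\quad\text{almost surely, for every }n\ge n_0 .
\end{equation}

Given $\cF_{t_n}$, the fractional part of $1/\lambda_{n+1}+G_n(W)$ is uniform. So, outside an event of probability $n^{-2}$, the $j$th coefficient in \eqref{eq:h} equals $1$ for some $j$. In that case the generator is $F_n+p_{n,j}$, and $1/(j+1)\le\lambda_{n+1}$. Lemma \ref{lem:approach} and \eqref{eq:rec} now give
\[
\Prob\{\lambda_n>\tfrac12\lambda_{n+1}\}=\Prob\{D_n(X)>\tfrac14\lambda_{n+1}\}\le C/n^2 .
\]
By the Borel--Cantelli lemma, almost surely $\lambda_{n+1}\ge2\lambda_n$ for all large $n$. Together with \eqref{eq:pos}, this contradicts $\lambda_n\le1$. Theorem \ref{th:non} is proved, and with it Theorem \ref{th:main}.\qed

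\section{A smooth Markovian equation without weak solution}\label{sec:smooth}

The generators of Section \ref{sec:non} are path dependent and are not Lipschitz. For degenerate systems, neither feature is needed for existence to fail.

\begin{theo}\label{th:smooth}
There is a Markovian system \eqref{eq:fb}, with $k=5$, $d=3$, $m=1$ and $T=3$, which has no weak solution, although its coefficients satisfy $(H_1)$ and $(H_2)$ and are smooth with bounded derivatives of all orders.
\end{theo}

\paragraph{The system}
For $i=1,2,3$, let $\beta_i\le2$ be a smooth probability density, positive on $(i-1,i)$ and zero elsewhere. Let $\gamma$ be smooth and odd, with $0\le\gamma'\le1$, equal to the identity on $[-1,1]$ and constant on $[2,\infty)$. Let $\Theta(v)=\sgn(v)e^{-1/v^2}$, a smooth, odd, strictly increasing function with $\Theta'\le1$. A smooth function $\chi:\R\to[0,1]$ with compact support will be chosen below.

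The forward process $(\Lambda,S,U,K,R)$ starts from $0$ and satisfies
\begin{gather*}
d\Lambda=\beta_1\chi(Y^3)\,dt,\qquad dS=\beta_2\,e^{-1/\Lambda}\cos(t/\Lambda)\,dW,\\
dU=\beta_2Y^2dt,\qquad dK=\beta_2U\,dW,\qquad dR=\beta_3Y^1dt,
\end{gather*}
where superscripts on $Y$ and $Z$ denote coordinates. The generator is
\[
f=\bigl(0,\ \beta_2z^1,\ \beta_2(1-\cos z^1)\bigr).
\]
The terminal conditions are $Y^2_3=Y^3_3=0$ and
\begin{equation}\label{eq:term}
Y^1_3=\gamma\Bigl(R_3-\Theta(K_3)-\Theta\bigl(\Lambda_3(R_3-\xi)\bigr)\Bigr),\qquad
\xi=\tfrac12\gamma\bigl(e^{1/\Lambda_3}S_3\bigr).
\end{equation}
The diffusion coefficient of $S$ and the variable $\xi$ are defined to be $0$ when $\Lambda\le0$.

Any solution satisfies $|Y^1|\le2$, hence $\E_t\int_t^3|Z^1|^2ds\le4$, $|Y^2|\le4$, $|U|\le4$ and $|R|\le2$. Also $0\le\Lambda\le1$. We may therefore truncate these five arguments smoothly outside $[-4,4]$ without changing the set of solutions. The coefficients then satisfy $(H_2)$.

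Only the smoothness of the last term in \eqref{eq:term} at $\Lambda=0$ needs a comment. As $\Lambda\downarrow0$, each derivative of $\Lambda(R-\xi)$ is $O(e^{C/\Lambda})$, uniformly in the other variables. Each derivative of $\Theta$, evaluated at this point, is $O(e^{-c/\Lambda^2})$ for some $c>0$. So all derivatives of the composite function tend to $0$ uniformly.

\begin{proof}[Proof of Theorem \ref{th:smooth}]
Suppose that a weak solution exists. Put $\lambda=\Lambda_1=\Lambda_3$ and $\eta=Y^1_3$. The variables $\lambda$, $\xi$ and $K_3$ are $\cF_2$-measurable, and the right side of \eqref{eq:term} is a $1$-Lipschitz function of $R_3$. Hence the conditional variance of $\eta$ given $\cF_2$ is at most that of $R_3$. On the other hand, $Y^1$ is a martingale and
\[
R_3=Y^1_2+\int_{(2,3]}\Bigl(\int_t^3\beta_3\,ds\Bigr)dY^1_t,
\]
with an integrand in $[0,1)$. Thus $Y^1$ is constant on $[2,3]$, and $R_3=\eta$.

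Equation \eqref{eq:term} now reads $\eta=\gamma(\eta-Q)$, where $Q$ has the sign of $K_3+\lambda(\eta-\xi)$. If $Q<0$, this forces $\eta\ge1$, and if $Q>0$, it forces $\eta\le-1$. As $|\xi|\le1$, we obtain
\begin{equation}\label{eq:vi}
\bigl(K_3+\lambda(\eta-\xi)\bigr)(\eta-\xi)\le0 .
\end{equation}

On $\{\lambda>0\}$ we have $\xi=\frac12\gamma(G)$, where $G=\int_1^2\beta_2\cos(t/\lambda)\,dW$. Therefore $\xi=\int_1^2\zeta\,dW$, with
\[
\zeta_t=\tfrac12\,\E_t\bigl(\gamma'(G)\bigr)\,\beta_2(t)\cos(t/\lambda).
\]
Put $\zeta=0$ on $\{\lambda=0\}$, and let $A_t=\E_t\int_t^2\beta_2\zeta\,ds$ for $t\in[1,2]$. Integrating $\int_t^2\beta_2^2\cos(s/\lambda)\,ds$ by parts shows that $|A_t|\le C\lambda$. Since $Y^2_t=\E_t\int_t^2\beta_2Z^1ds$, It\^o's isometry and Fubini's theorem give
\[
\E_1\bigl(K_3(\eta-\xi)\bigr)=\E_1\int_1^2\beta_2U\,(Z^1-\zeta)\,dt=\E_1\int_1^2\beta_2Y^2(Y^2-A)\,dt .
\]
Combining this with \eqref{eq:vi}, we get
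\begin{equation}\label{eq:key}
\lambda\,\E_1|\eta-\xi|^2+\frac12\,\E_1\int_1^2\beta_2|Y^2|^2dt\le C\lambda^2 .
\end{equation}

On $\{\lambda=0\}$, the process $Y^2$ vanishes on $(1,2)$, and so does its drift $-\beta_2Z^1$. Hence $Y^3_1=0$ on this event.

On $\{\lambda>0\}$, \eqref{eq:key} gives $\E_1\int_1^2|Z^1-\zeta|^2dt\le C\lambda$. Given $\cF_1$, the variable $G$ is centered Gaussian with variance at most $2$, so $\E_1\gamma'(G)$ is bounded away from $0$. The integral $\int\beta_2^3\cos^2(t/\lambda)\,dt$ is also bounded away from $0$ for $\lambda\in(0,1]$. As $|\zeta|\le1$, we have $1-\cos\zeta\ge\zeta^2/3$. It follows that
\[
Y^3_1=\E_1\int_1^2\beta_2(1-\cos Z^1)\,dt\ge2c_0-C\sqrt\lambda,
\]
where $c_0>0$ and $C$ do not depend on $\chi$.

Choose $\chi$ with $\chi(0)>0$, $\chi=0$ on $[c_0,\infty)$ and $C\sqrt{\sup\chi}\le c_0$. Since $\lambda\le\sup\chi$, we have $Y^3_1\ge c_0$ on $\{\lambda>0\}$. On $[0,1]$, the process $Y^3$ is a martingale and $\Lambda$ is nondecreasing. So $Y^3_t\ge c_0$ on $\{\Lambda_t>0\}$, and $\Lambda\,d\Lambda=0$. Thus $\lambda=0$ almost surely. But then $Y^3=0$ on $[0,1]$, which gives $\lambda=\chi(0)>0$. This is a contradiction.
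\end{proof}

\end{document}
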